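# A short proof of the dichotomy for Maximum Weighted Digraph Partition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deligkas, Eiben, Gutin, Neary and Yeo determined the families of 2×2 matrices for which Maximum Weighted Digraph Partition is NP-hard on oriented graphs. We prove their dichotomy in about a page, using one identity, one gadget with at most four vertices, and one reduction from Max Cut. We then show that the hard cases remain hard with unit weights and bounded degree.

## 1. The theorem and its background

Fix a family $\mathcal F$ of real $2\times2$ matrices. We index rows and columns by $0,1$, where [1] uses $1,2$.

An instance of $\mathrm{MWDP}(\mathcal F)$ is an *oriented* graph, that is, a digraph with no loops, parallel arcs or 2-cycles. Each arc $uv$ carries a weight $c_{uv}>0$ and a matrix $M^{uv}\in\mathcal F$. The task is to find a labelling $x\in\{0,1\}^V$ of the vertices that maximizes

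$$w(x)=\sum_{uv}c_{uv}\,M^{uv}_{x_ux_v}.$$

An *$M$-arc* is an arc carrying the matrix $M$. Write $\max M$ for the largest entry of $M$, and put

$$\delta(M)=M_{01}+M_{10}-M_{00}-M_{11}.$$

**Theorem 1** ([1, Theorem 1]). *$\mathrm{MWDP}(\mathcal F)$ is solvable in polynomial time if one of the following holds:*

- *(a) $\delta(M)\le0$ for all $M\in\mathcal F$;*
- *(b) $M_{00}=\max M$ for all $M\in\mathcal F$;*
- *(c) $M_{11}=\max M$ for all $M\in\mathcal F$.*

*Otherwise it is NP-hard.*

For rational input the algorithm is polynomial in the usual sense. For real input it uses polynomially many arithmetic operations and comparisons. Our reduction uses at most two matrices and a fixed finite set of weights, which are rational if the matrices are.

### Previous proofs

The only proofs of Theorem 1 that I know of are in [1] and its extended version [2], whose authors call the argument "quite technical and lengthy". The hardness proof in [1] has three separate reductions. Two start from Max Cut. The third starts from 2-colouring of linear 3-uniform hypergraphs, which is first shown to be hard by a further reduction using the Fano plane. The gadgets that force labels are built in nine cases.

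The criterion (a)–(c) is older. It is the arity-two case of the dichotomy for finite-valued Boolean constraint languages of Cohen, Cooper, Jeavons and Krokhin [3]. That result extends the classification of Boolean Max CSP [4, 5]. See [6, §3.2] and [7] for later gadget constructions, and [8] for arbitrary finite domains.

In the valued-constraint framework one may identify variables and superimpose constraints, forming $M_{xx}$ or $M_{xy}+M_{yx}$. These are loops and 2-cycles, which Theorem 1 forbids. So [3] does not by itself give hardness on oriented graphs.

### What is new

The new part is the hardness proof in Section 3. A single reduction handles every hard family, and it works directly on oriented graphs. There is no disequality gadget and no step that simulates loops or 2-cycles. Two observations make this possible.

1. On a directed cycle, a matrix violating (a) counts cut edges, up to a penalty on the vertices labelled 1. So we only need a gadget that rewards the label 1.
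2. If the penalty is nonzero, it supplies that gadget itself. It forces one vertex of a suitable triangle to 0, and a pendant arc turns this into a forced 1. When the pendant arc cannot do so, a single arc already forces a 1.

The only outside results used for Theorem 1 are that minimum $s$–$t$ cuts can be found in (strongly) polynomial time, and that Max Cut on simple unweighted graphs is NP-hard [9].

Several ingredients are borrowed. The algorithm in Section 2 is the classical one [10], and identity (1) is the decomposition used in [11]. Forcing labels by heavy weights and cancelling linear terms are standard devices. Directed cycles are also used in [1] to balance the two off-diagonal entries.

Section 4, which is not needed for Theorem 1, extends the hardness to unit weights and bounded degree.

## 2. One identity, and the easy cases

For every matrix $M$ and all $i,j\in\{0,1\}$,

$$M_{ij}=M_{00}+(M_{10}-M_{00})\,i+(M_{11}-M_{10})\,j+\delta(M)\,(1-i)\,j. \tag{1}$$

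This is checked by substituting the four pairs $(i,j)$.

In case (b) the all-0 labelling is optimal, and in case (c) the all-1 labelling is optimal. In case (a), identity (1) gives

$$-w(x)=\text{const}+\sum_v b_vx_v+\sum_{uv}k_{uv}(1-x_u)x_v$$

with real coefficients $b_v$ and with $k_{uv}=-c_{uv}\,\delta(M^{uv})\ge0$.

Give each arc $uv$ capacity $k_{uv}$. Add a source $s$ labelled 0 and a sink $t$ labelled 1. If $b_v>0$, add an arc $sv$ of capacity $b_v$. If $b_v<0$, add an arc $vt$ of capacity $-b_v$. The total capacity of the arcs going from label 0 to label 1 is then $-w(x)$ plus a constant. Hence a minimum $s$–$t$ cut gives an optimal labelling.

## 3. Hardness

Suppose that (a), (b) and (c) all fail. Choose $A\in\mathcal F$ with $\delta:=\delta(A)>0$. Exchanging the names of the two labels preserves $\delta$ and exchanges (b) with (c). So we may assume that

$$\lambda:=A_{00}-A_{11}\ge0.$$

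Now choose $B\in\mathcal F$ with $B_{00}<\max B$. Possibly $B=A$.

**Lemma.** *If $\lambda>0$, there is an instance $H$ on at most four vertices with a vertex $r$ that has label 1 in every optimal labelling.*

*Proof.* If $B_{10}<\max B$, then column 0 of $B$ contains no largest entry, so a single $B$-arc with head $r$ suffices.

Assume that $B_{10}=\max B$. Take a directed triangle $p\to q\to z\to p$, where $qz$ and $zp$ are $A$-arcs of weight 1 and $pq$ is a $B$-arc of integer weight $K$. Choose $K$ so large that every optimal labelling of the triangle has $B_{x_px_q}=\max B$, and therefore $x_p+x_q\ge1$. By (1), the coefficient of $x_z$ in $A_{x_qx_z}+A_{x_zx_p}$ is

$$-\lambda+\delta\,(1-x_p-x_q)\le-\lambda<0.$$

Thus every optimal labelling of the triangle has $x_z=0$.

Add a new vertex $r$ and a $B$-arc $r\to z$ of weight 1. Since $B_{10}=\max B$, the triangle and the new arc can be maximized simultaneously. So every optimal labelling maximizes both. The triangle then gives $x_z=0$, and $B_{00}<\max B$ gives $x_r=1$. ∎

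Let $g(i)$ be the largest weight of a labelling of $H$ with $x_r=i$. The lemma says that $g(1)>g(0)$. After multiplying all weights in $H$ by a positive constant, we have

$$g(i)=g(0)+\lambda i\qquad(i=0,1). \tag{2}$$

If $\lambda=0$, let $H$ be the single vertex $r$, so that (2) holds again.

**The reduction.** Let $G=(V,E)$ be a simple graph, and let $\mathrm{mc}(G)$ be the size of its maximum cut. Replace each edge $uv$ by a directed 4-cycle

$$u\to v\to y\to y'\to u$$

of $A$-arcs of weight 1, where $y,y'$ are new vertices private to this edge. For each cycle and each of its four vertices, attach a fresh copy of $H$ by identifying $r$ with that vertex. The result is an oriented graph of linear size.

Fix the labels on one cycle, and let $N$ be the number of its arcs going from label 0 to label 1. Summing (1) around the cycle shows that its weight is

$$4A_{00}-\lambda\,(x_u+x_v+x_y+x_{y'})+\delta N.$$

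By (2), its four copies of $H$, labelled optimally, cancel the middle term. The total is $4A_{00}+4g(0)+\delta N$.

Now maximize over $x_y$ and $x_{y'}$. We have $N=2$ if the labels alternate around the cycle, $N=0$ if they are all equal, and $N=1$ otherwise. So the best value of $N$ is 2 if $x_u\ne x_v$, and 1 if $x_u=x_v$.

These choices are independent for different edges. Hence the best extension of a labelling $x\in\{0,1\}^V$ has weight

$$\bigl(4A_{00}+4g(0)+\delta\bigr)\,|E|\;+\;\delta\cdot\bigl|\{uv\in E: x_u\ne x_v\}\bigr|.$$

Since $\delta>0$, every optimal labelling restricts to a maximum cut of $G$. This proves Theorem 1. ∎

**Remarks.**

1. An odd cycle in the lemma cannot be avoided. Let $\mathcal F$ consist of $A=\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$ and $B=\left(\begin{smallmatrix}0&1\\1&1\end{smallmatrix}\right)$. On a bipartite instance, a proper 2-colouring and its complement are both optimal, so no label is forced.
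2. The versions in [2] for arbitrary and for symmetric digraphs also follow. Section 2 does not use the absence of 2-cycles. For hardness, [2] allows zero weights, so we may add all reverse arcs with weight 0.

## 4. Unit weights and bounded degree

**Theorem 2.** *If (a), (b) and (c) all fail, then $\mathrm{MWDP}(\mathcal F)$ is NP-hard even when all weights are 1 and the maximum degree is bounded by a constant depending only on $\mathcal F$.*

To cover irrational matrices as well, we use the gap form of Max Cut hardness [12, 13]. There are constants $\Delta$ and $\alpha<\alpha'$ such that, for simple graphs of maximum degree at most $\Delta$, it is NP-hard to distinguish $\mathrm{mc}(G)\le\alpha|E|$ from $\mathrm{mc}(G)\ge\alpha'|E|$.

*Proof.* To *blow up* an instance, replace each vertex $v$ by $n_v$ twins. Replace each $M$-arc $uv$ by unit-weight $M$-arcs from all twins of $u$ to all twins of $v$. The result is oriented.

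When all other labels are fixed, each twin of $v$ contributes the same function of its own label. So the twins of $v$ can be given a common label without loss, and we can do this for each $v$ in turn. This remains true if identical gadgets are attached to all twins of $v$. A blow-up therefore has the same optimum as the original graph with weights $n_un_v$.

Suppose that $\lambda>0$. We first make $H$ unweighted. If $H$ is a single arc, give it weight 1. Otherwise blow it up with $n_p=n_q=K$ and $n_z=n_r=1$. This simulates the weights $K^2,K,K$ on the triangle, which are proportional to those in the lemma, so the lemma's proof applies. In both cases we get a unit-weight $H$ with

$$\beta:=g(1)-g(0)>0.$$

Fix $\eta>0$ with $8\eta<\delta(\alpha'-\alpha)$, and fix positive integers $m,n$ with $|m\beta/n-\lambda|\le\eta$. If instead $\lambda=0$, no gadget is needed, and we take $m=0$ and $n=1$.

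Given $G$ of maximum degree at most $\Delta$, let $D$ be the union of the 4-cycles from Section 3, without the copies of $H$. Let $w_D$ be its objective function. Let $d_v$ be the number of these cycles through $v$, so that $\sum_v d_v=4|E|$.

Blow up $D$ with $n$ twins per vertex, and attach $md_v$ copies of $H$ to each twin of $v$. This instance has unit weights and bounded degree. Its optimum satisfies

$$\frac{\mathrm{OPT}}{n^2}=\frac{4m\,g(0)}{n}\,|E|+\max_x\Bigl(w_D(x)+\frac{m\beta}{n}\sum_v d_vx_v\Bigr).$$

Replacing $m\beta/n$ by $\lambda$ changes the maximum by at most $4\eta|E|$. By Section 3, the maximum then equals $(4A_{00}+\delta)|E|+\delta\,\mathrm{mc}(G)$. Hence, for a constant $C$ independent of $G$,

$$\left|\frac{\mathrm{OPT}}{n^2|E|}-C-\delta\,\frac{\mathrm{mc}(G)}{|E|}\right|\le4\eta.$$

By the choice of $\eta$, comparing $\mathrm{OPT}/|E|$ with a fixed rational number distinguishes the two cases of the gap problem. ∎

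## References

[1] A. Deligkas, E. Eiben, G. Gutin, P. R. Neary, A. Yeo. Complexity of efficient outcomes in binary-action polymatrix games with implications for coordination problems. IJCAI 2023; arXiv:2305.07124.

[2] A. Deligkas, E. Eiben, G. Gutin, P. R. Neary, A. Yeo. Complexity dichotomies for the Maximum Weighted Digraph Partition problem. arXiv:2307.01109.

[3] D. A. Cohen, M. C. Cooper, P. G. Jeavons, A. A. Krokhin. The complexity of soft constraint satisfaction. *Artificial Intelligence* 170 (2006), 983–1016.

[4] N. Creignou. A dichotomy theorem for maximum generalized satisfiability problems. *J. Comput. System Sci.* 51 (1995), 511–522.

[5] S. Khanna, M. Sudan, L. Trevisan, D. P. Williamson. The approximability of constraint satisfaction problems. *SIAM J. Comput.* 30 (2001), 1863–1920.

[6] P. Jonsson, V. Lagerkvist, J. Schmidt, H. Uppman. Relating the time complexity of optimization problems in light of the exponential-time hypothesis. arXiv:1406.3247.

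[7] P. Fulla, S. Živný. On planar valued CSPs. arXiv:1602.06323.

[8] J. Thapper, S. Živný. The complexity of finite-valued CSPs. *J. ACM* 63 (2016); arXiv:1210.2987.

[9] M. R. Garey, D. S. Johnson, L. Stockmeyer. Some simplified NP-complete graph problems. *Theoret. Comput. Sci.* 1 (1976), 237–267.

[10] P. L. Ivănescu (Hammer). Some network flow problems solved with pseudo-Boolean programming. *Oper. Res.* 13 (1965), 388–399.

[11] V. Kolmogorov, R. Zabih. What energy functions can be minimized via graph cuts? *IEEE Trans. Pattern Anal. Mach. Intell.* 26 (2004), 147–159.

[12] C. H. Papadimitriou, M. Yannakakis. Optimization, approximation, and complexity classes. *J. Comput. System Sci.* 43 (1991), 425–440.

[13] S. Arora, C. Lund, R. Motwani, M. Sudan, M. Szegedy. Proof verification and the hardness of approximation problems. *J. ACM* 45 (1998), 501–555.
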